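\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gtwo}{\mathbf{G}_2}
\newcommand{\Imo}{\operatorname{Im}\mathbb{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{A short proof of almost positive curvature on the Grassmannian of $2$-planes in $\R^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric has almost positive curvature if there is an open dense set of points at which every sectional curvature is positive. DeVito and Nance proved that the Grassmannian of $2$-planes in $\R^7$ carries such a metric, using a normal form for matrices in $\Gtwo$ and an elimination in coordinates. We give a short proof which needs neither. Their calculation is replaced by the fact that the kernel of a skew-symmetric map is orthogonal to its image. We also recover their description of the points with a zero-curvature plane.
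\end{abstract}

\section{Introduction}\label{intro}

Closed manifolds of non-negative sectional curvature are plentiful, whereas positively curved ones are hard to construct; see \cite{Zi}. Two conditions lie in between. A non-negatively curved metric has \textit{quasi-positive curvature} if all sectional curvatures are positive at some point, and \textit{almost positive curvature} if this happens on an open dense set of points. Examples can be found in \cite{PW,Wi,Ta1,Ke,KT,DW,GL}.

Symmetric spaces of higher rank are natural test cases, because of Hopf's question about $S^2\times S^2$, on which Brendle and Hung have recently announced a positively curved metric \cite{BH}. Wilking \cite{Wi} found almost positively curved metrics on $S^3\times S^2$ and $S^7\times S^6$. The first irreducible example is due to DeVito and Nance \cite{DN}, and the purpose of this paper is to give a simpler proof of their theorem. Write $Gr_2(\R^n)$ for the Grassmannian of oriented $2$-planes in $\R^n$.

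\begin{theorem}[DeVito--Nance]\label{main}
There is a metric of almost positive curvature on $Gr_2(\R^7)$ for which $SU(3)$ acts isometrically with cohomogeneity two. It descends to a metric of almost positive curvature on the Grassmannian of unoriented $2$-planes in $\R^7$.
\end{theorem}

The metric comes from a construction of Wilking \cite{Wi} and Tapp \cite{Ta1}, based on Cheeger deformations \cite{Ch}, applied to $U(2)\subseteq SU(3)\subseteq\Gtwo$. Kerr and Tapp \cite{KT} showed that it has quasi-positive curvature.

Our argument also gives the other two theorems of \cite{DN}. Identify $\R^7$ with the imaginary octonions. For a plane $Q$ with oriented orthonormal basis $\{u,v\}$, put $\pi(Q)=uv\in S^6$, and define
$$Z_1=\{Q\in Gr_2(\R^7): Q\perp i\},\qquad Z_2=\{Q\in Gr_2(\R^7):\pi(Q)\perp i\}.$$

\begin{theorem}[DeVito--Nance]\label{main2}
The set of points of $Gr_2(\R^7)$ at which this metric has a zero-curvature plane is exactly $Z_1\cup Z_2$.
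\end{theorem}

If $u$ and $v$ are the second and third columns of $g\in\Gtwo$, then $Z_1$ and $Z_2$ are given by the equations $g_{12}=g_{13}=0$ and $g_{11}=0$ used in \cite{DN}.

\begin{theorem}[DeVito--Nance]\label{main3}
The sets $Z_1$, $Z_2$ and $Z_1\cap Z_2$ are diffeomorphic to $Gr_2(\R^6)$, $\C P^2\times S^5$ and the Aloff--Wallach space $W_{1,-1}$, respectively.
\end{theorem}

The proof in \cite{DN}, the only earlier one we know, first brings an element of $\Gtwo$ to a normal form depending on two angles. It then writes the zero-curvature conditions using explicit $7\times7$ matrices, and solves the resulting system in eight unknowns case by case. The new step here is Proposition \ref{key}, which replaces all of this. A zero-curvature plane at the point represented by $g\in\Gtwo$ yields a skew-symmetric map $D$ which kills $g^{-1}(i)$. One line of algebra shows that the image of $D$ contains either the $jk$-plane or the vector $i$. These two alternatives give $Z_1$ and $Z_2$.

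The steps leading up to Proposition \ref{key} are known in substance, and we include their proofs. The description of the metric by one submersion from a product of three groups, and the resulting bracket conditions, are due to Tapp \cite[Sections 4 and 7]{Ta1}; see also \cite[Section 2]{GL}. The transitivity argument in Lemma \ref{dependent} is taken from Kerr and Tapp \cite[proof of Proposition 3.2]{KT}. Proposition \ref{conditions} is a coordinate-free form of the criterion used in \cite[Sections 3 and 4]{DN}. A coordinate-free argument ending in a similar pair of orthogonality conditions was given for $S^3\times S^2$ in \cite[Section 5]{Ta1}, following Wilking.

Section \ref{G2oct} collects what we need about $\Gtwo$. Section \ref{metric} defines the metric and finds its symmetries and its zero-curvature conditions. Theorems \ref{main} and \ref{main2} are proved in Section \ref{apc}, and Theorem \ref{main3} in Section \ref{top}.

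\section{\texorpdfstring{$\Gtwo$}{G2} and the Six-Sphere}\label{G2oct}

Let $\{i,j,k,\ell,i\ell,j\ell,k\ell\}$ be the usual orthonormal basis of $\Imo=\R^7$, with $k=ij$, and let $G=\Gtwo\subseteq SO(7)$ be the automorphism group of $\mathbb{O}$. We use two classical facts; see \cite[Section 4.1]{Ba} and \cite[Chapter 5]{Ad}.

\begin{itemize}
\item[--] $G$ acts transitively on ordered orthonormal pairs in $\Imo$.
\item[--] Left multiplication by $i$ makes $i^\perp\subseteq\Imo$ a Hermitian space $\C^3$, with unitary basis $\{j,\ell,j\ell\}$. The stabilizer $K\subseteq G$ of $i$ is the group $SU(3)$ of this space.
\end{itemize}

Let $P=\C j$, oriented by $\{j,k\}$, and let $W=\C\ell\oplus\C(j\ell)$, so that
$$\Imo=\R i\oplus P\oplus W.$$
Let $H\subseteq G$ be the stabilizer of the oriented plane $P$. An automorphism which rotates $P$ fixes $jk=i$, so $H=S(U(1)\times U(2))\subseteq K$. Thus $G/H=Gr_2(\R^7)$ and $G/K=S^6$. Since $\pi(gP)=g(j)g(k)=g(i)$, the map $\pi$ is the homogeneous bundle $G/H\to G/K$, with fiber $K/H=\C P^2$.

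\begin{proposition}\label{orbits}
Each $H$-orbit in $S^6$ contains exactly one point of the form $\alpha i+\beta j+\gamma\, i\ell$ with $\alpha\in\R$ and $\beta,\gamma\geq0$. The action of $K$ on $Gr_2(\R^7)$ has cohomogeneity two.
\end{proposition}

\begin{proof}
The group $H$ preserves the $i$-coordinate of a vector and the lengths of its components in $P$ and $W$. To reach the stated form, first rotate the component in $P$. Then use $SU(2)\subseteq H$, which fixes $P$ pointwise and is transitive on the unit sphere of $W$. So $H\backslash S^6$ is a two-dimensional disc, and inversion in $G$ identifies $K\backslash G/H$ with $H\backslash G/K=H\backslash S^6$.
\end{proof}

The Lie algebra $\fg$ consists of the derivations of $\mathbb{O}$, viewed as skew-symmetric maps of $\Imo$. Using the bi-invariant metric $\langle X,Y\rangle_0=-\operatorname{Tr}(XY)$, split orthogonally
$$\fg=\fk\oplus\fp,\qquad \fk=\fh\oplus\fm.$$
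Subscripts will denote orthogonal projections. The map $Y\mapsto Y(i)$ vanishes on $\fk$ and is a $K$-equivariant isomorphism $\fp\to i^\perp$. The space $\fm$ consists of the maps which kill $i$ and act on $P\oplus W=\C\oplus\C^2$ by
\begin{equation}\label{mform}
X_x=\begin{bmatrix}0&-x^*\\ x&0\end{bmatrix},\qquad x\in W.
\end{equation}
In particular, $K$ is transitive on the unit sphere of $\fp$, and $H$ is transitive on the unit sphere of $\fm$.

\begin{lemma}\label{dependent}
Suppose that $A,B\in\fp$ and $[A,B]_\fk=0$, or that $A,B\in\fm$ and $[A,B]_\fh=0$. Then $A$ and $B$ are linearly dependent.
\end{lemma}

\begin{proof}
Assume $A\neq0$. In the first case, transitivity shows that $[\fk,A]$ is the whole orthogonal complement of $A$ in $\fp$. For every $C\in\fk$ we have $\langle[C,A],B\rangle_0=\langle C,[A,B]\rangle_0=0$, so $B\in\R A$. The second case is the same, with $(\fh,\fm)$ in place of $(\fk,\fp)$.
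\end{proof}

\begin{lemma}\label{circle}
If $Y\in\fp$, then $Y^2(i)=-|Y(i)|^2\,i$.
\end{lemma}

\begin{proof}
Since $K$ is transitive on the unit sphere of $T_iS^6$, the submersion metric on $G/K=S^6$ induced by $\langle\cdot,\cdot\rangle_0$ is a multiple of the round metric. The curve $c(t)=\exp(tY)(i)$ is the projection of a horizontal geodesic, so it is a geodesic of the round sphere. Thus $c''=-|c'|^2c$. Now set $t=0$.
\end{proof}

\section{The Metric}\label{metric}

Fix $s>0$ and give $L=K\times G\times K$ the bi-invariant metric $s\langle\cdot,\cdot\rangle_0+\langle\cdot,\cdot\rangle_0+s\langle\cdot,\cdot\rangle_0$. The fibers of
$$\Phi:L\to Gr_2(\R^7),\qquad \Phi(k_1,g,k_2)=k_1gk_2P,$$
are the orbits of the free isometric action of $K\times K\times H$ given by
$$(a,b,h)\ast(k_1,g,k_2)=(k_1a^{-1},\,agb^{-1},\,bk_2h^{-1}).$$
We give $Gr_2(\R^7)$ the metric which makes $\Phi$ a Riemannian submersion.

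Up to scale, these are the metrics of \cite{DN}. Indeed, those are induced from $G\times K\times G\times K$, with weights $(1,t,1,t)$, by the map $(g_1,k_1,g_2,k_2)\mapsto\Phi(k_1^{-1},g_1^{-1}g_2,k_2)$. As $(g_1,g_2)\mapsto g_1^{-1}g_2$ is a Riemannian submersion onto $(G,\frac12\langle\cdot,\cdot\rangle_0)$, they correspond to $s=2t$.

\begin{proposition}\label{isom}
The metric on $Gr_2(\R^7)$ is invariant under $K$ and under the involution which reverses the orientation of each plane.
\end{proposition}

\begin{proof}
It suffices to lift these maps to isometries of $L$. The action of $K$ lifts to left multiplication on the first factor. For the involution, choose $\sigma\in G$ with $\sigma(i)=-i$ and $\sigma(j)=j$. Then $\sigma$ normalizes $K$. Also $\sigma(k)=-k$, so $\sigma P$ is $P$ with the opposite orientation. The isometry $(k_1,g,k_2)\mapsto(k_1,g\sigma,\sigma^{-1}k_2\sigma)$ is therefore a lift.
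\end{proof}

A bi-invariant metric is non-negatively curved, and its zero-curvature planes are those spanned by commuting vectors. By O'Neill's formula \cite{On}, our metric is non-negatively curved, and the horizontal lift of a zero-curvature plane has zero curvature. Conversely, under a Riemannian submersion from a compact Lie group with bi-invariant metric, every horizontal zero-curvature plane projects to a zero-curvature plane \cite[Theorem 1.1]{Ta2}. This converse gives the ``if'' part of the next proposition, and is not needed for Theorem \ref{main}.

\begin{proposition}\label{conditions}
Let $g\in G$ and $q=g^{-1}(i)$. There is a zero-curvature plane at $gP$ if and only if there are non-zero commuting $X\in\fm$ and $Y\in\fp$ for which $X(q)$ and $Y(q)$ are linearly dependent over $\R$.
\end{proposition}

\begin{proof}
Identify $T_{(e,g,e)}L$ with $\fk\oplus\fg\oplus\fk$ by left translation. A vector $(A,B,C)$ is vertical exactly when $\langle\Ad_{g^{-1}}A+B+C,X\rangle_0=0$ for all $X\in\fm\oplus\fp$. The left side is the inner product of $(A,B,C)$ with
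$$\widehat X=\left(s^{-1}(\Ad_gX)_\fk,\ X,\ s^{-1}X_\fk\right),$$
so the vectors $\widehat X$ form the horizontal space. Hence there is a zero-curvature plane at $gP$ if and only if some linearly independent $X,Y\in\fm\oplus\fp$ satisfy
\begin{equation}\label{brackets}
[X,Y]=0,\qquad[X_\fk,Y_\fk]=0,\qquad[(\Ad_gX)_\fk,(\Ad_gY)_\fk]=0.
\end{equation}
These equations depend only on $\spn\{X,Y\}$.

If $A,B\in\fg$ commute, then $[A_\fk,B_\fk]=-[A_\fp,B_\fp]_\fk$, because $[\fk,\fp]\subseteq\fp$. So by Lemma \ref{dependent}, for commuting $A$ and $B$,
\begin{equation}\label{dictionary}
[A_\fk,B_\fk]=0\iff A(i)\text{ and }B(i)\text{ are linearly dependent.}
\end{equation}
Now $(\Ad_gX)(i)=g(X(q))$. Given the first equation of \eqref{brackets}, the third therefore says that $X(q)$ and $Y(q)$ are dependent.

Given the first equation, the second implies that $\spn\{X,Y\}$ projects to at most a line in $\fp$, by \eqref{dictionary}, and to at most a line in $\fm$, by Lemma \ref{dependent}. Being two-dimensional, it is the sum of these projections, so we may choose its basis with $X\in\fm$ and $Y\in\fp$. Conversely, any such basis satisfies the second equation, since $Y_\fk=0$.
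\end{proof}

\section{Almost Positive Curvature}\label{apc}

We now determine which vectors $q$ can occur in Proposition \ref{conditions}.

\begin{proposition}\label{key}
Let $X\in\fm$ and $Y\in\fp$ be non-zero and commute, and let $q\in\Imo$. If $X(q)$ and $Y(q)$ are linearly dependent, then $q\perp P$ or $q\perp i$.
\end{proposition}

\begin{proof}
Choose real numbers $(a,b)\neq(0,0)$ such that $D=aX+bY$ kills $q$. As $D$ is skew-symmetric, $q$ is orthogonal to the image of $D$.

If $b=0$, this image contains $P$, by \eqref{mform}. If $b\neq0$, then $XY=YX$, $X(i)=0$ and Lemma \ref{circle} give
$$D^2(i)=a^2X^2(i)+2ab\,YX(i)+b^2Y^2(i)=-b^2|Y(i)|^2\,i.$$
Since $Y(i)\neq0$, the image contains $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q=gP$ and $q=g^{-1}(i)$. Applying the orthogonal map $g$, we find
\begin{equation}\label{translate}
q\perp P\iff Q\in Z_1,\qquad\qquad q\perp i\iff Q\in Z_2.
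\end{equation}
By Propositions \ref{conditions} and \ref{key}, all sectional curvatures are positive outside $Z_1\cup Z_2$. The set $Z_1=Gr_2(i^\perp)$ is a closed submanifold of codimension two. The set $Z_2$ is a closed hypersurface, being the preimage of an equator under the submersion $\pi$. So the complement of $Z_1\cup Z_2$ is open and dense.

By Propositions \ref{orbits} and \ref{isom}, $K=SU(3)$ acts isometrically with cohomogeneity two, and the metric descends to the unoriented Grassmannian. The double covering is a local isometry, so the quotient metric also has almost positive curvature.
\end{proof}

For Theorem \ref{main2}, one commuting pair accounts for every point of $Z_1\cup Z_2$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $Y\in\fp$ be the element with $Y(i)=\ell$. Lemma \ref{circle} gives $Y(\ell)=-i$, and since $Y$ is a derivation, $Y(i\ell)=\ell^2-i^2=0$. By skew-symmetry, $Y(j)$ is orthogonal to $\ell$ and $i\ell$. The element $h=\diag(1,-1,-1)\in SU(3)$ fixes $j$ and negates $\ell$. Hence $\Ad_hY=-Y$, and $Y(j)$ lies in the $(-1)$-eigenspace $W$ of $h$. We may therefore write $Y(j)=cx$ with $c\in\R$ and $0\neq x\in\C(j\ell)$.

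Put $X=X_x\in\fm$. Then $X(j)=x$, and $X$ kills $i$, $\ell$ and $i\ell$. The bracket $[X,Y]$ lies in $\fp$ and sends $i$ to $X(\ell)=0$, so it vanishes. Moreover,
$$X\text{ kills }\spn\{i,i\ell\},\qquad Y-cX\text{ kills }\spn\{j,i\ell\}.$$

Now let $gP\in Z_1\cup Z_2$. Multiplying $g$ on the right by an element of $H$, we may assume by Proposition \ref{orbits} that $q=g^{-1}(i)=\alpha i+\beta j+\gamma\,i\ell$. By \eqref{translate}, $\beta=0$ or $\alpha=0$. In either case $X(q)$ and $Y(q)$ are dependent, so Proposition \ref{conditions} gives a zero-curvature plane at $gP$. We saw above that there are none at other points.
\end{proof}

\section{The Topology of the Zero-Curvature Set}\label{top}

We finish by identifying $Z_1$, $Z_2$ and their intersection. For $Z_1$ and $Z_1\cap Z_2$, the argument is essentially that of \cite[Section 5]{DN}.

\begin{proof}[Proof of Theorem \ref{main3}]
By definition, $Z_1=Gr_2(i^\perp)\cong Gr_2(\R^6)$. The $\C P^2$-bundle $\pi$ is trivial over the contractible set $S^6\setminus\{i\}$, which contains the equator $S^5=S^6\cap i^\perp$. Hence $Z_2=\pi^{-1}(S^5)\cong\C P^2\times S^5$.

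Finally, let $\{u,v\}$ be an oriented orthonormal basis of $Q\in Z_1$. The trilinear form $\langle uv,w\rangle$ on $\Imo$ is alternating, so $\langle\pi(Q),i\rangle=\langle iu,v\rangle$. Thus $Q\in Z_2$ exactly when $u$ and $v$ are orthonormal for the Hermitian product on $\C^3$. The group $SU(3)$ acts simply transitively on such pairs. Therefore $Z_1\cap Z_2$ is a single orbit, with stabilizer the standard $SO(2)\subseteq SU(2)\subseteq SU(3)$. This circle is conjugate to $\{\diag(z,\overline z,1):|z|=1\}$, so the orbit is $W_{1,-1}$.
\end{proof}

\end{document}
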